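\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\m}{m}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
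\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Ronkin functions and the arithmetic BKK inequality]
{An arithmetic Bern\v{s}tein-Ku\v{s}nirenko inequality in terms of
  Ronkin functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14G40; Secondary 11G50, 14M25, 52A41}
\keywords{height of cycles, Laurent polynomials, Mahler measure, mixed
  integrals, Ronkin functions}

\begin{abstract}
  The height of the zeros of a system of Laurent polynomials, twisted
  by generic torsion points, converges to a sum of mixed integrals of
  duals of Ronkin functions. We prove that this generic value bounds
  the height of the set of isolated zeros of every system, up to the
  square of the dimension and an error in which each polynomial
  contributes the logarithm of its degree times a mixed volume. This
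  replaces the lengths in the inequality of Mart\'inez and Sombra by
  Mahler measures. The result extends to multiplicities and to
  components of any dimension.

  A factor growing with the dimension is shown to be unavoidable. We
  also give a bound without such a factor, which contains and strictly
  sharpens that of Mart\'inez and Sombra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A system of $n$ Laurent polynomials in $n$ variables has at most as
many isolated zeros in the torus as the mixed volume of its Newton
polytopes, and a generic system has exactly that many
\cite{Kus76,Ber75}. In this theorem, known as the BKK theorem, the
generic value is at the same time a universal upper bound.

For the height of the zeros, an upper bound and a generic value are
both known, but they are different quantities and their ratio can be
arbitrarily large. The purpose of this paper is to bound the height of
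the zeros of an arbitrary system in terms of the generic value.

Let $\KK$ be a number field and $\fM$ its set of places, with the
absolute values extending the standard ones of $\QQ$ and the weights
$n_v=[\KK_v:\QQ_v]/[\KK:\QQ]$. Let $M\simeq\ZZ^n$ be a lattice, $N$ its
dual and $\TT=\Spec(\KK[M])$. Take nonzero Laurent polynomials
$f_i=\sum_m\alpha_{i,m}\chi^m\in\KK[M]$, $i=1,\dots,n$, with Newton
polytopes $\Delta_i$. We write $Z=Z(f_1,\dots,f_n)$ for the $0$-cycle
of their isolated zeros in $\TT$ counted with multiplicity, and
$Z_\red$ for the cycle where each of them is counted once.

Heights are measured with a nef toric metrized divisor $\ol D_0$ on a
toric compactification $X$ of $\TT$, with polytope $\Delta_0$ and local
roof functions $\vartheta_{0,v}\colon\Delta_0\to\RR$. We denote by
$\MV_M$ and $\MI_M$ the mixed volume and the mixed integral, and set
\[
  \delta_i=\MV_M(\Delta_0,\dots,\Delta_{i-1},\Delta_{i+1},\dots,\Delta_n),
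  \qquad i=1,\dots,n.
\]
Mart\'inez and Sombra \cite[Theorem 1.1]{MS19} proved that
\begin{equation}\label{eq:MS}
  \h_{\ol D_0}(Z)\le\sum_{v\in\fM}n_v
  \MI_M(\vartheta_{0,v},\psi_{1,v}^\vee,\dots,\psi_{n,v}^\vee).
\end{equation}
Here $\psi_{i,v}(u)=-\log\sum_m|\alpha_{i,m}|_v\,e^{-\langle m,u\rangle}$
for Archimedean $v$, the sum is replaced by a maximum for the other
places, and ${}^\vee$ is the Legendre-Fenchel dual.

The generic value involves instead the \emph{Ronkin function}
$\rho_{f_i,v}\colon N_\RR\to\RR$, the mean of $-\log|f_i|_v$ on the
fibers of the valuation map (\S\ref{sec:toric}). Set
\begin{equation}\label{eq:R}
  R=\sum_{v\in\fM}n_v
  \MI_M(\vartheta_{0,v},\rho_{f_1,v}^\vee,\dots,\rho_{f_n,v}^\vee).
\end{equation}
Destic, Hultberg and Szachniewicz \cite[Theorem 1.1]{DHS24} showed that
\begin{equation}\label{eq:DHS}
  \h_{\ol D_0}(Z(\omega_1^*f_1,\dots,\omega_n^*f_n))\longrightarrow R
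\end{equation}
when $(\omega_1,\dots,\omega_n)$ runs through a generic sequence of
torsion points of $\TT^n$, where $\omega^*f(x)=f(\omega x)$. This had
been conjectured by Gualdi \cite{Gua18a}; see \cite{Gua18b} for one
polynomial and \cite{GS24} for two.

We have $\rho_{f_i,v}^\vee\le\psi_{i,v}^\vee$, with equality at the
non-Archimedean places. This is why we only consider number fields. At
an Archimedean place, the difference can be as large as a multiple of
the degree of $f_i$.

For a lattice polytope $\Delta\subset M_\RR$, let $w(\Delta)$ be the
least integer $w\ge1$ such that the interval $\langle\Delta,u\rangle$
has length at most $w$ for $n$ linearly independent vectors $u\in N$.
For the Newton polytope of a nonconstant polynomial, it is at most the
largest partial degree. Set
\[
  c(\Delta)=\log(16n^2w(\Delta))\quad\text{and}\quad c_i=c(\Delta_i).
\]
Our main result requires no hypothesis on the system.

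\begin{theorem}\label{thm:1}
  With the above notation,
  \begin{equation}\label{eq:main}
    \h_{\ol D_0}(Z_\red)\le n^2\Big(R+\sum_{i=1}^n c_i\,\delta_i\Big).
  \end{equation}
  If $e_i\ge1$ is an integer bounding the order of vanishing of $f_i$
  at the points of $Z$, then
  \begin{equation}\label{eq:mainmult}
    \h_{\ol D_0}(Z)\le n^2\Big(R+\sum_{i=1}^n e_i\,c_i\,\delta_i\Big).
  \end{equation}
\end{theorem}

One can take $e_i=1$ whenever the hypersurface $f_i=0$ is smooth at the
points of $Z$, however tangent the hypersurfaces are to each other.

For canonical heights we obtain a bound in terms of the logarithmic
Mahler measure $\m(f)=-\sum_vn_v\rho_{f,v}(0)$, which is the usual one
when $f$ has coprime integer coefficients.

\begin{theorem}\label{thm:2}
  If $\ol D_0$ carries the canonical metric, then
  \[
    \h_{\ol D_0}(Z_\red)\le
    \Big(\sum_{i=1}^n\sqrt{\delta_i\,(\m(f_i)+c_i)}\Big)^2
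    \le n\sum_{i=1}^n\delta_i\,(\m(f_i)+c_i).
  \]
  The same holds for $Z$, with $e_ic_i$ in place of $c_i$.
\end{theorem}

Both statements are cases of Theorem \ref{thm:general}, which treats
the components of any codimension $k$ of the zero set of any number of
Laurent polynomials, with the factor $k^2$ in place of $n^2$.

By \eqref{eq:DHS}, the main term in Theorem \ref{thm:1} is optimal up
to the factor $n^2$ (Corollary \ref{cor:sup}). The gain over
\eqref{eq:MS} can be a power of the degree, even for smooth irreducible
hypersurfaces (Example \ref{ex:gain}).

The closest analogue of the BKK theorem would be \eqref{eq:main}
without the factor $n^2$. This is false for every $n\ge2$: any
admissible factor exceeds $\sqrt{n/2}$ (Example \ref{ex:constant}).
Neither the additive term nor the integers $e_i$ can be omitted,
whatever the factor (Example \ref{ex:mult}). We do not determine the
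growth of the best factor between $\sqrt{n/2}$ and $n^2$, nor whether
$c_i$ can be taken independent of $\Delta_i$.

Because of the factor, Theorem \ref{thm:1} does not supersede
\eqref{eq:MS} when $\rho_{f_i,v}$ is close to $\psi_{i,v}$. The next
result covers this range.

\begin{theorem}\label{thm:3}
  Suppose that $X$ is smooth and projective, with a fan compatible
  with the $\Delta_i$'s. For $i=1,\dots,n$, let $\ol L_i$ be a nef
  toric metrized divisor with polytope $\Delta_i$ and roof functions
  $\vartheta_{i,v}$, such that the section $f_i$ has norm at most $1$
  at the non-Archimedean places. Let $\mu_v$ be the sum over $i$ of the
  $v$-adic Monge-Amp\`ere measures of the families
  $\ol D_0,(\ol L_j)_{j\ne i}$. Then
  \begin{multline*}
    \h_{\ol D_0}(Z)\le\sum_{v\in\fM}n_v
    \MI_M(\vartheta_{0,v},\dots,\vartheta_{n,v})\\
    +\sum_{v\mid\infty}n_v\int\log\max(1,\|f_1\|_v,\dots,\|f_n\|_v)\dd\mu_v.
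  \end{multline*}
\end{theorem}

For $\vartheta_{i,v}=\psi_{i,v}^\vee$ the integrals vanish and we
recover \eqref{eq:MS}. Apart from trivial cases, other choices give a
strictly smaller bound (Remark \ref{rem:strict}).

Before \cite{MS19}, arithmetic versions of the BKK theorem for
canonical heights were given by Maillot
\cite[Corollaire 8.2.3]{Mai00} and Sombra
\cite[Th\'eor\`eme 0.3]{Som05}. One can also use the maximum of
$|f_i|_v$ on the fibers of the valuation map in place of the
$\ell^1$-norm, as in \cite{Gua18a}. Maillot's bound does involve
$\m(f_i)$, but together with a constant attached to $\Delta_i$, and
Example \ref{ex:mult} shows that such constants grow at least linearly
with the degree. In one variable, it is classical that a term linear in
the degree can be avoided for squarefree polynomials by means of the
discriminant, see for instance \cite{Mig89}.

The proof of \eqref{eq:MS} makes each $f_i$ a small section of a toric
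metrized divisor. For Theorem \ref{thm:1} we use instead the rational
function $f_i/g_i$, where $g_i$ is a derivative of $f_i$. Its mean
height at torsion points is at most $\m(f_i)+c_i$, by an argument
modeled on Nevanlinna's lemma on the logarithmic derivative. It gives a
metrized line bundle on a modification of $X$ that is not toric, but is
nef and has square zero. For a sum of such bundles, Zhang's inequality
\cite{Zha95} loses only a factor linear in their number. That
inequality was already used to bound heights in toric varieties in
\cite{Som05}. The relative form that we need is of reverse
Khovanski\u\i-Teissier type; related arithmetic inequalities appear in
\cite{Son23,HS26}.

In \S\ref{sec:heights} we prove this relative inequality, and in
\S\ref{sec:toric} we transfer it to toric metrics. Logarithmic
derivatives are studied in \S\ref{sec:logder}. The theorems are proved
in \S\ref{sec:proofs}, and \S\ref{sec:examples} contains consequences
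and examples.

\section{Height of cycles}\label{sec:heights}

All heights below are invariant under finite extensions of $\KK$. We
make such extensions freely, and varieties are assumed geometrically
integral. Metrized line bundles are adelic in the sense of Zhang, are
written additively, and are identified with metrized divisors. We refer
to \cite{Zha95,CT09,BPS14,Mor16} for the following facts.

Let $Y$ be a projective variety of dimension $d$ and
$\ol A_0,\dots,\ol A_d$ differences of semipositive metrized line
bundles on $Y$. We write
\[
  (\ol A_0\cdots\ol A_d)_Y=\h_{\ol A_0,\dots,\ol A_d}(Y),
\]
extend this linearly to cycles, and omit pullbacks and the subscript
when they are clear. This number is symmetric and multilinear, and
satisfies the projection formula. For semipositive metrics, it is
continuous under uniform convergence at a finite set of places. If
$\ol A_1,\dots,\ol A_d$ are semipositive and $s$ is a nonzero rational
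section of $A_0$, then
\begin{equation}\label{eq:ind}
  (\ol A_0\cdots\ol A_d)_Y=(\ol A_1\cdots\ol A_d)_{\dv(s)}
  -\sum_vn_v\int\log\|s\|_v\dd\mu_v ,
\end{equation}
where $\mu_v$ is the $v$-adic Monge-Amp\`ere measure of
$\ol A_1,\dots,\ol A_d$. It is a positive measure of mass
$\deg_{A_1,\dots,A_d}(Y)$.

A semipositive metrized line bundle is \emph{nef} if all points have
nonnegative height. Products of nef metrized line bundles are
nonnegative on effective cycles. A global section is \emph{small} if
its norm is at most $1$ at every place.

We denote by $\ol H$ the bundle $\cO(1)$ on a projective space with its
canonical metric, and by $\ol F$ the trivial bundle with
$\log\|1\|_v=-\varepsilon_v$, where $\varepsilon_v=1$ for Archimedean
$v$ and $\varepsilon_v=0$ otherwise. Both are nef, and
\[
  (\ol F\,\ol A_1\cdots\ol A_d)_Y=\deg_{A_1,\dots,A_d}(Y).
\]
In particular, a product containing $\ol F$ twice is zero.

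We need the arithmetic Siu inequality \cite[Theorem 2.2]{Yua08} (see
\cite[Theorem 4.10]{BS24} for its adelic form), in the special case
that amounts to Zhang's inequality, and the arithmetic Hodge index
theorem \cite[Theorem 1.3]{YZ17}.

\begin{theorem}\label{thm:quoted}
  Let $Y$ be a normal projective variety of dimension $d\ge1$.
  \begin{enumerate}
  \item\label{it:siu} If $\ol A$ is nef, $t\ge0$ and
    $(\ol A^{d+1})>(d+1)\,t\,(\ol F\,\ol A^d)$, then a positive
    multiple of $\ol A-t\ol F$ has a nonzero small section.
  \item\label{it:hodge} Let $\ol G$ be a product of $d-1$ nef metrized
    line bundles whose underlying bundles are big, and $\ol B$ a
    difference of nef ones. If $(\ol F\,\ol G\,\ol B)=0$, then
    $(\ol G\,\ol B^2)\le0$.
  \end{enumerate}
\end{theorem}

As in \cite[\S2]{MS19}, for a global section $s$ of a line bundle and a
subvariety $V$, we set $s\cdot V=\dv(s|_V)$ if $s|_V\ne0$ and
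$s\cdot V=0$ otherwise, and we extend this linearly. If $s$ is a small
section of a nef $\ol A$, then \eqref{eq:ind} and nefness give
\begin{equation}\label{eq:small}
  0\le(\ol G)_{s\cdot V}\le(\ol A\,\ol G)_V
\end{equation}
for every effective $j$-cycle $V$ and every product $\ol G$ of $j$ nef
metrized line bundles.

\begin{lemma}\label{lem:vanish}
  Let $\varphi\colon Y\to\PP^r$ be a morphism. A product of $\dim(Y)+1$
  semipositive metrized line bundles vanishes on $Y$ if at least $r+1$
  of its factors equal $\varphi^*\ol H$.
\end{lemma}

\begin{proof}
  If $\dim(Y)=r$, use the projection formula and
  $(\ol H^{r+1})_{\PP^r}=0$. Otherwise, set aside $r+1$ factors
  $\varphi^*\ol H$ and apply \eqref{eq:ind} to a rational section of
  one of the remaining factors. The measures have mass zero, and we
  conclude by induction on the dimension.
\end{proof}

\begin{proposition}\label{prop:relative}
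  Let $Y$ be a projective variety of dimension $d$ and write
  $d+1=q+k$ with $q\ge0$ and $k\ge1$. Let $\ol T$ be a product of $q$
  pullbacks of $\ol H$ by morphisms to projective spaces. Let $\ol A$
  be nef, and let $\ol C$ be a product of $k-1$ nef metrized line
  bundles. Then
  \begin{equation}\label{eq:relative}
    (\ol T\,\ol A^k)\,(\ol T\,\ol F\,\ol C)\le
    k\,(\ol T\,\ol F\,\ol A^{k-1})\,(\ol T\,\ol A\,\ol C).
  \end{equation}
\end{proposition}

\begin{proof}
  The case $d=0$ is trivial. We use induction on $q$, for all $Y$ at
  once. For $q=0$ we may assume that $Y$ is normal. For every $t$ as in
  Theorem \ref{thm:quoted}\eqref{it:siu}, formula \eqref{eq:ind}
  applied to the small section gives
  $(\ol A\,\ol C)\ge t\,(\ol F\,\ol C)$. This implies
  \eqref{eq:relative}.

  Let $q\ge1$ and write $\ol T=\ol B\,\ol T{}'$, where
  $\ol B=\varphi^*\ol H$ and $\varphi=(\varphi_0:\dots:\varphi_r)$ with
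  $r\ge1$. For $l\ge1$, let $Y_l\subset Y\times\PP^r$ be the divisor of
  the section $s=\sum_jz_j\varphi_j^l$ of $H+lB$. Here
  $z_0,\dots,z_r$ are the coordinates of the second factor, from which
  $\ol H$ is now pulled back. Since the $\varphi_j$'s have no common
  zero, $Y_l$ is a $\PP^{r-1}$-bundle over $Y$, hence a variety of
  dimension $d+r-1$. We claim that, for every product $\ol G$ of $d$
  semipositive metrized line bundles on $Y$,
  \begin{equation}\label{eq:incidence}
    0\le(\ol H^r\ol G)_{Y_l}-l\,(\ol B\,\ol G)_Y
    \le\log(r+1)\,(\ol F\,\ol G)_Y .
  \end{equation}

  On $Y\times\PP^r$ we have $(\ol H^{r+1}\ol G)=0$ by Lemma
  \ref{lem:vanish}. Also
  $(\ol B\,\ol H^r\ol G)=(\ol B\,\ol G)_Y$, as follows by applying
  \eqref{eq:ind} to $z_1,\dots,z_r$: the measures that occur have $d+1$
  factors coming from $Y$, and so vanish. Hence the middle term of
  \eqref{eq:incidence} equals $\sum_vn_v\int\log\|s\|_v\dd\mu_v$, with
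  $\mu_v$ the measure of $\ol H^r\ol G$.

  By continuity, we may suppose that the non-Archimedean metrics of
  $\ol G$ come from a single integral model $\mathcal Y$ to which
  $\varphi$ extends. The divisor of $s$ on $\mathcal Y\times\PP^r$ is a
  projective bundle over $\mathcal Y$. It has no vertical component,
  and so the non-Archimedean integrals are zero. For Archimedean $v$,
  the measure $\mu_v$ is the product of the measure of $\ol G$ and the
  Haar probability measure of $\{|z_0|=\dots=|z_r|\}$. The Mahler
  measure of a linear form lies between the maximum and the sum of the
  absolute values of its coefficients, so the mean of $\log\|s\|_v$ in
  $z$ belongs to $[0,\log(r+1)]$. This proves \eqref{eq:incidence}.

  Now apply the inductive hypothesis on $Y_l$ to $\ol T{}'$,
  $\ol A+t\ol H$ and $\ol C\,\ol H^r$, with $k+r$ in place of $k$ and
  $t$ a positive integer. Divide by $t^r$ and let $t\to\infty$. By
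  Lemma \ref{lem:vanish},
  \begin{multline*}
    \binom{k+r}{r}(\ol H^r\ol T{}'\ol A^k)_{Y_l}\,
    (\ol H^r\ol T{}'\ol F\,\ol C)_{Y_l}\\
    \le(k+r)\binom{k+r-1}{r}(\ol H^r\ol T{}'\ol F\,\ol A^{k-1})_{Y_l}\,
    (\ol H^r\ol T{}'\ol A\,\ol C)_{Y_l}.
  \end{multline*}
  We have $(k+r)\binom{k+r-1}{r}=k\binom{k+r}{r}$. Dividing by $l^2$
  and letting $l\to\infty$, we obtain \eqref{eq:relative} from
  \eqref{eq:incidence}.
\end{proof}

\section{Metrics and heights on toric varieties}\label{sec:toric}

Let $X$ be a smooth projective toric variety with torus $\TT$. For
$v\in\fM$, the valuation map
$\val_v\colon\TT_v^{\mathrm{an}}\to N_\RR$ is given by
$\langle m,\val_v(x)\rangle=-\log|\chi^m(x)|_v$. For $u\in N_\RR$, let
$\sigma_{u,v}$ be the Haar probability measure on $\val_v^{-1}(u)$ if
$v$ is Archimedean. Otherwise, let it be the Dirac measure at the norm
$\sum_m\alpha_m\chi^m\mapsto\max_m|\alpha_m|_v\,e^{-\langle m,u\rangle}$.

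A semipositive toric metrized divisor $\ol D$ with polytope $\Delta$
is described by concave functions $\psi_v$ on $N_\RR$. Its global
sections are the Laurent polynomials $g$ supported in $\Delta$, with
$\log\|g\|_v=\log|g|_v+\psi_v\circ\val_v$. Its roof functions are
\[
  \vartheta_{\ol D,v}(x)=\psi_v^\vee(x)
  =\inf_{u\in N_\RR}(\langle x,u\rangle-\psi_v(u)),\qquad x\in\Delta.
\]
They are continuous and concave, vanish for almost all $v$, and have
maximum $-\psi_v(0)$. The canonical metric is the one with zero roof
functions. We use the following properties.

\begin{enumerate}
\item[(T1)] $\ol D$ is nef if and only if
  $\sum_vn_v\vartheta_{\ol D,v}\ge0$ on $\Delta$
  \cite[Theorem 6.1]{BMPS16}.
\item[(T2)] The product of $n+1$ such divisors is
  $\sum_vn_v\MI_M$ of their roof functions, and the degree of $n$ of
  them is the mixed volume of their polytopes
  \cite[Theorem 5.2.5]{BPS14}.
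\item[(T3)] The $v$-adic Monge-Amp\`ere measure of $n$ such divisors is
  $\int\sigma_{u,v}\dd\nu(u)$ for a finite positive measure $\nu$ on
  $N_\RR$ \cite[Theorem 4.8.11]{BPS14}.
\item[(T4)] The mixed integral is monotone in each entry, and
  \[
    \MI_M(\vartheta_0,\dots,\vartheta_n)\le
    \sum_{i=0}^n\max(\vartheta_i)\MV_M((\Delta_j)_{j\ne i}),
  \]
  where $\Delta_j$ is the domain of $\vartheta_j$ \cite[\S6]{MS19}.
  Equality holds if all the $\vartheta_i$'s but one are zero
  \cite[\S1.3]{Gua18b}.
\end{enumerate}

\begin{lemma}\label{lem:approx}
  Let $\ol E$ be a nef toric metrized divisor on $X$. There is a finite
  set $S\subset\fM$ with the following property. For each $\eta>0$
  there are $l\ge1$ and a morphism $\varphi\colon X\to\PP^r$ with
  $\varphi^*H=lE$, such that the metrics of $\frac1l\varphi^*\ol H$ and
  $\ol E$ agree outside $S$, and their logarithms differ by at most
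  $2\eta$ at the places of $S$.
\end{lemma}

\begin{proof}
  Let $\Delta$ and $\vartheta_v$ be the polytope and the roof functions
  of $\ol E$. Take $S$ with at least two elements, containing the
  Archimedean places and those with $\vartheta_v\ne0$. Choose a finite
  set $\Lambda\subset\Delta$ of rational points, containing the
  vertices, such that the concave envelope of $\vartheta_v|_\Lambda$ is
  within $\eta$ of $\vartheta_v$ for all $v\in S$.

  Let $x\in\Lambda$ and $v'\in S$. By (T1), there is $y\in\RR^S$ with
  \[
    \sum_{v\in S}n_vy_v=0,\qquad y_{v'}=\vartheta_{v'}(x),\qquad
    y_v\le\vartheta_v(x)\quad(v\in S).
  \]
  By Dirichlet's theorem, for all large $l$ there is an $S$-unit
  $\alpha_{x,v'}$ such that $\frac1l\log|\alpha_{x,v'}|_v$ is within
  $\eta$ of $y_v$ for all $v\in S$. Take $l$ with
  $l\Lambda\subset M$. The sections $\alpha_{x,v'}\chi^{lx}$ generate
  $lE$ and define $\varphi$. The $v$-adic roof function of
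  $\frac1l\varphi^*\ol H$ parametrizes the upper envelope of the convex
  hull of the points $(x,\frac1l\log|\alpha_{x,v'}|_v)$. It is zero for
  $v\notin S$, and within $2\eta$ of $\vartheta_v$ for $v\in S$. We
  conclude because the Legendre-Fenchel duality preserves uniform
  distances.
\end{proof}

\begin{proposition}\label{prop:key}
  Let $Y\to X$ be a birational morphism of projective varieties and
  $1\le k\le n$. Let $\ol T$ and $\ol C$ be products of $n-k+1$ and of
  $k-1$ nef toric metrized divisors, respectively. For $i=1,\dots,k$,
  let $\ol P_i$ be the pullback of $\ol H$ by a morphism $Y\to\PP^1$,
  and set $d_i=(\ol T\,\ol F\prod_{j\ne i}\ol P_j)$. Then, for all
  $\lambda_1,\dots,\lambda_k>0$,
  \[
    (\ol T\,\ol P_1\cdots\ol P_k)\,(\ol T\,\ol F\,\ol C)\le
    \Big(\sum_{i=1}^k\frac{d_i}{\lambda_i}\Big)
    \sum_{i=1}^k\lambda_i\,(\ol T\,\ol P_i\,\ol C).
  \]
\end{proposition}

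\begin{proof}
  By Lemma \ref{lem:approx}, homogeneity and continuity,
  \eqref{eq:relative} holds for this $\ol T$. We may likewise assume
  that the $\lambda_i$'s are integers. Take
  $\ol A=\sum_i\lambda_i\ol P_i$. By Lemma \ref{lem:vanish}, every
  product containing some $\ol P_i$ twice vanishes. With
  $\lambda=\lambda_1\cdots\lambda_k$, this gives
  \[
    (\ol T\,\ol A^k)=k!\,\lambda\,(\ol T\,\ol P_1\cdots\ol P_k),\qquad
    (\ol T\,\ol F\,\ol A^{k-1})=(k-1)!\,\lambda\sum_i\frac{d_i}{\lambda_i}.
  \]
  It remains to substitute these in \eqref{eq:relative}.
\end{proof}

Let $f=\sum_m\alpha_m\chi^m$ be a nonzero Laurent polynomial whose
Newton polytope $\Delta$ is compatible with the fan of $X$. Its Ronkin
functions
\[
  \rho_{f,v}(u)=-\int\log|f|_v\dd\sigma_{u,v}
\]
define a semipositive toric metrized divisor $\ol D_f$ with polytope
$\Delta$ \cite[Proposition 2.10 and Lemma 5.11]{Gua18b}. This divisor
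is nef. Indeed, the Mahler measure of a Laurent polynomial is at least
the absolute value of the coefficient at any vertex of its Newton
polytope. Applied on each fiber of $\val_v$, this gives
$\rho_{f,v}^\vee(m)\ge\log|\alpha_m|_v$ for the vertices $m$ of
$\Delta$, and the same is clear for non-Archimedean $v$. The product
formula and concavity then give the condition in (T1).

\section{Logarithmic derivatives}\label{sec:logder}

For a subvariety $W\subsetneq\TT$, we denote by $\ord_W(f)$ the order
of $f$ with respect to the maximal ideal of the regular local ring
$\cO_{W,\TT}$. It extends to a valuation of the function field of
$\TT$, with center $W$.

\begin{lemma}\label{lem:logder}
  Let $f$ be a nonzero Laurent polynomial supported in a lattice
  polytope $\Delta$, let $e\ge1$ be an integer, and let $\mathcal W$ be
  a nonempty finite set of proper subvarieties of $\TT$. After a finite
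  extension of $\KK$, there is a Laurent polynomial $g\neq0$ supported
  in $\Delta$ such that
  \begin{enumerate}
  \item\label{it:ord} $\ord_W(g)=\max(0,\ord_W(f)-e)$ for all
    $W\in\mathcal W$;
  \item\label{it:mean}
    $\int\log^+|g/f|_v\dd\sigma_{u,v}\le\varepsilon_v\,e\,c(\Delta)$ for
    all $v\in\fM$ and $u\in N_\RR$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\log^+(ab)\le\log^+(a)+\log^+(b)$, the general case follows by
  iterating the case $e=1$. Set $w=w(\Delta)$, and choose linearly
  independent $u_1,\dots,u_n\in N$ and integers $a_j$ with
  $\langle\Delta,u_j\rangle\subset[a_j,a_j+w]$. Let $\theta_j$ be the
  linear operator given by
  $\theta_j\chi^m=(\langle m,u_j\rangle-a_j)\chi^m$, and consider
  \[
    g=\zeta_0f+\zeta_1\theta_1f+\dots+\zeta_n\theta_nf .
  \]
  The operators $\theta_j+a_j$ are derivations that form a frame of the
  tangent bundle of $\TT$. As the characteristic is zero, the minimum
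  of $\ord_W$ on $f,\theta_1f,\dots,\theta_nf$ is
  $\max(0,\ord_W(f)-1)$. Hence \eqref{it:ord} holds for
  $(\zeta_0,\dots,\zeta_n)$ outside finitely many proper linear
  subspaces, and we can take the $\zeta_j$'s to be roots of unity. Each
  coefficient of $g$ is then the corresponding coefficient of $f$ times
  an algebraic integer, which gives \eqref{it:mean} for non-Archimedean
  $v$.

  Let $v$ be Archimedean. Consider first a nonzero complex polynomial
  $P$ of degree at most $w$. For $|z|=1$ we have
  $zP'(z)/P(z)=G_1(\bar z)-G_2(z)$ with
  \[
    G_1(z)=\sum_{|\alpha|>1}1+\sum_{|\alpha|\le1}\frac1{1-\alpha z},
    \qquad G_2(z)=\sum_{|\alpha|>1}\frac1{1-z/\alpha},
  \]
  where $\alpha$ runs over the roots of $P$ with multiplicity. Each
  $G_i$ is holomorphic in the open unit disc, is zero or has positive
  real part there, and satisfies $0\le G_i(0)\le w$. As in the usual
  proof of Kolmogorov's inequality,
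  $|G_i|^{1/2}\le\sqrt2\operatorname{Re}(G_i^{1/2})$. By the mean value
  property and Fatou's lemma, the mean of $|G_i|^{1/2}$ on the unit
  circle is at most $\sqrt{2w}$. Thus the mean of $|zP'/P|^{1/2}$ is at
  most $2\sqrt{2w}\le3\sqrt w$.

  For $x\in\val_v^{-1}(u)$ with $f(x)\ne0$, we have
  $f(xz^{u_j})=z^{a_j}P(z)$ and
  $(\theta_jf)(xz^{u_j})=z^{a_j}\,zP'(z)$ for such a $P$. Averaging over
  $x$ gives $\int|\theta_jf/f|_v^{1/2}\dd\sigma_{u,v}\le3\sqrt w$. By
  Jensen's inequality,
  \begin{align*}
    \int\log^+|g/f|_v\dd\sigma_{u,v}
    &\le2\log\int\Big(1+\sum_{j=1}^n|\theta_jf/f|_v^{1/2}\Big)\dd\sigma_{u,v}\\
    &\le2\log(1+3n\sqrt w)\le c(\Delta).\qedhere
  \end{align*}
\end{proof}

\begin{lemma}\label{lem:compare}
  Let $f,g,e$ be as in Lemma \ref{lem:logder}, where $\Delta$ is the
  Newton polytope of $f$ and is compatible with the fan of $X$. Let
  $Y\to X$ be a birational morphism of projective varieties such that
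  $(g:f)$ extends to a morphism $Y\to\PP^1$. Let $\ol P$ be the pullback
  of $\ol H$ by this morphism, and set
  $\ol L=\ol D_f+e\,c(\Delta)\ol F$. Then $L-P$ has a nonzero global
  section on $Y$, and
  \[
    (\ol P\,\ol G)_Y\le(\ol L\,\ol G)_X
  \]
  for every product $\ol G$ of $n$ nef toric metrized divisors.
\end{lemma}

\begin{proof}
  Let $z_0,z_1$ be the sections of $P$ given by the coordinates of
  $\PP^1$. They have no common zero and satisfy $fz_0=gz_1$, so $g/z_0$
  and $f/z_1$ glue to a nonzero global section $b$ of $L-P$. Since
  $\max(\|z_0\|_v,\|z_1\|_v)=1$, over the torus we have
  \[
    \log\|b\|_v=\log|f|_v+\log^+|g/f|_v+\rho_{f,v}\circ\val_v
    -\varepsilon_v\,e\,c(\Delta).
  \]
  This function comes from $X$, and by Lemma
  \ref{lem:logder}\eqref{it:mean} its integral against each
  $\sigma_{u,v}$ is nonpositive. The measure of $\ol G$ on $Y$ pushes
  forward to that on $X$, so by (T3) the integral of $\log\|b\|_v$
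  against it is nonpositive too. By \eqref{eq:ind},
  $((\ol L-\ol P)\,\ol G)_Y\ge(\ol G)_{\dv(b)}\ge0$.
\end{proof}

\section{Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}
\label{sec:proofs}

Let $f_1,\dots,f_s\in\KK[M]$ be nonzero, with Newton polytopes
$\Delta_i$. Set $c_i=c(\Delta_i)$, and fix integers $e_i\ge1$ and
$1\le k\le n$. Let $\mathcal W$ be the set of geometric irreducible
components of codimension $k$ of the zero set of $f_1,\dots,f_s$ in
$\TT$. For $W\in\mathcal W$, let $\mu_W$ be the length of
$\cO_{W,\TT}/(f_1,\dots,f_s)$ if $s=k$ and $\ord_W(f_i)\le e_i$ for all
$i$, and let $\mu_W=1$ otherwise.

Let $X$ be a proper toric variety with torus $\TT$, and
$\ol E_0,\dots,\ol E_{n-k}$ nef toric metrized divisors on it, with
polytopes $\Delta_{E_j}$. Denoting by $\ol W$ the closure of $W$ in
$X$, set
\[
  h=\sum_{W\in\mathcal W}\mu_W\h_{\ol E_0,\dots,\ol E_{n-k}}(\ol W).
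\]
For each subset $I\subset\{1,\dots,s\}$ with $k$ elements and $i\in I$,
set
\begin{align*}
  R_I&=\sum_vn_v\MI_M\big(\vartheta_{\ol E_0,v},\dots,
  \vartheta_{\ol E_{n-k},v},(\rho_{f_j,v}^\vee)_{j\in I}\big),\\
  \delta_{I,i}&=\MV_M\big(\Delta_{E_0},\dots,\Delta_{E_{n-k}},
  (\Delta_j)_{j\in I\setminus\{i\}}\big).
\end{align*}
Theorems \ref{thm:1} and \ref{thm:2} follow from the case $s=k=n$ of
the next result. For the bounds on $Z_\red$ take $e_i=1$, and for the
last inequality in Theorem \ref{thm:2} apply the Cauchy-Schwarz
inequality.

\begin{theorem}\label{thm:general}
  We have
  \[
    h\le k^2\sum_{\#I=k}\Big(R_I+\sum_{i\in I}e_i\,c_i\,\delta_{I,i}\Big).
  \]
  If the $\ol E_j$'s carry the canonical metric, then also
  \[
    h\le\sum_{\#I=k}\Big(\sum_{i\in I}
    \sqrt{\delta_{I,i}\,(\m(f_i)+e_ic_i)}\Big)^2.
  \]
\end{theorem}

\begin{proof}
  By the projection formula we may refine the fan, and so assume that
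  $X$ is smooth, projective and compatible with the $\Delta_i$'s. Set
  $\ol T=\ol E_0\cdots\ol E_{n-k}$. Since the $\ol D_{f_i}$'s are nef,
  the right-hand sides are nonnegative, and we may assume that
  $\mathcal W\ne\emptyset$.

  Apply Lemma \ref{lem:logder} to $f_i$, $\Delta_i$, $e_i$ and
  $\mathcal W$ to obtain $g_i$, and set $a_i=f_i/g_i$. Let
  $Y\subset X\times(\PP^1)^s$ be the closure of the graph of
  $(a_1,\dots,a_s)$. Let $\ol P_i$ be the pullback of $\ol H$ from the
  $i$-th line, and $t_i$ its small section given by the coordinate
  vanishing at $0$. We first prove that
  \begin{equation}\label{eq:graph}
    h\le\sum_{\#I=k}\Big(\ol T\prod_{i\in I}\ol P_i\Big)_Y .
  \end{equation}

  Let $W\in\mathcal W$. We have $\ord_W(a_i)>0$ for all $i$, so the
  center of $\ord_W$ on $Y$ is $W'=\ol W\times\{0\}$. In particular
  $W'\subset Y$. On the other hand, $f_i=a_ig_i$ on
  $Y\cap(\TT\times\mathbb A^s)$, so a point $(x,0)\in Y$ with $x\in\TT$
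  is a zero of all the $f_i$'s. Hence $W'$ is an irreducible component
  of the zero set of $t_1,\dots,t_s$ in $Y$, of codimension $k$.

  For $I=\{i_1<\dots<i_k\}$, consider the effective cycle
  $Y_I=t_{i_k}\cdot(\cdots(t_{i_1}\cdot Y))$. Define a chain
  $Y=V_0\supset V_1\supset\dots\supset V_k=W'$ as follows. Given
  $V_{j-1}$, which strictly contains $W'$, let $i_j$ be the least index
  such that $t_{i_j}$ does not vanish identically on it, and let $V_j$
  be a component of $t_{i_j}\cdot V_{j-1}$ containing $W'$. The indices
  increase, and $W'$ occurs in $Y_I$ for the resulting set $I$.

  If $s=k$ and $\ord_W(f_i)\le e_i$ for all $i$, then the $g_i$'s are
  units in $\cO_{W,\TT}$. Near the generic point of $W$, the map
  $Y\to X$ is then an isomorphism and $f_i$ is a local equation of
  $\dv(t_i)$. The $f_i$'s form a system of parameters of the regular
  ring $\cO_{W,\TT}$, hence a regular sequence, and so $W'$ occurs in
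  $Y_I$ with multiplicity $\mu_W$. In all cases
  $\sum_W\mu_WW'\le\sum_IY_I$, and \eqref{eq:graph} follows from
  \eqref{eq:small}.

  It remains to bound each term in \eqref{eq:graph}, say
  $\Phi=(\ol T\,\ol P_1\cdots\ol P_k)$ for $I=\{1,\dots,k\}$. Consider
  the nef toric metrized divisors $\ol L_i=\ol D_{f_i}+e_ic_i\ol F$ and
  set
  \[
    \ol C_i=\prod_{j\in I\setminus\{i\}}\ol L_j,\qquad
    \delta_i=(\ol T\,\ol F\,\ol C_i),\qquad
    \Theta=(\ol T\,\ol L_1\cdots\ol L_k).
  \]
  By (T2), $\delta_i=\delta_{I,i}$ and
  $\Theta=R_I+\sum_ie_ic_i\delta_{I,i}$. By Lemma \ref{lem:compare},
  each $L_j-P_j$ is effective. Replacing the nef bundles $P_j$ by the
  $L_j$ one at a time gives the first of the inequalities
  \begin{equation}\label{eq:two}
    \Big(\ol T\,\ol F\prod_{j\in I\setminus\{i\}}\ol P_j\Big)\le\delta_i,
    \qquad
    (\ol T\,\ol P_i\,\ol C)\le(\ol T\,\ol L_i\,\ol C).
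  \end{equation}
  The second holds by the same lemma, for any product $\ol C$ of $k-1$
  nef toric metrized divisors.

  Let $\ol A$ be an ample toric divisor with the canonical metric. The
  inequalities \eqref{eq:two} remain true if we add a positive rational
  multiple of $\ol A$ to all the $\ol E_j$'s and $\ol L_i$'s, and
  redefine $\delta_i$ accordingly. By continuity, in bounding $\Phi$ we
  may thus assume that the $E_j$'s and $L_i$'s are ample, so that
  $\delta_i>0$. Proposition \ref{prop:key} and \eqref{eq:two} give
  \begin{equation}\label{eq:master}
    \Phi\cdot(\ol T\,\ol F\,\ol C)\le
    \Big(\sum_{i=1}^k\frac{\delta_i}{\lambda_i}\Big)
    \sum_{i=1}^k\lambda_i\,(\ol T\,\ol L_i\,\ol C).
  \end{equation}

  Set $b_{ij}=(\delta_i/\delta_j)(\ol T\,\ol L_i\,\ol C_j)$, so that
  $b_{ii}=\Theta$. With $\lambda_i=\delta_i$ and $\ol C=\ol C_j$, the
  inequality \eqref{eq:master} reads $\Phi\le k\sum_ib_{ij}$. Averaging
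  over $j$,
  \[
    \Phi\le\sum_{i,j=1}^kb_{ij}.
  \]
  For $i\ne j$, set $\ol G=\ol T\prod_{l\in I\setminus\{i,j\}}\ol L_l$
  and $\ol B=\delta_i\ol L_i-\delta_j\ol L_j$. Then
  $(\ol F\,\ol G\,\ol B)=\delta_i\delta_j-\delta_j\delta_i=0$, and
  Theorem \ref{thm:quoted}\eqref{it:hodge} on $X$ gives
  \[
    0\ge(\ol G\,\ol B^2)=\delta_i\delta_j\,(b_{ij}+b_{ji}-2\Theta).
  \]
  Hence $\Phi\le k^2\Theta$, which proves the first statement.

  If the $\ol E_j$'s are canonical, take $\ol C=\ol A^{k-1}$ in
  \eqref{eq:master}. By (T2) and (T4),
  \[
    (\ol T\,\ol L_i\,\ol C)=h_i\,(\ol T\,\ol F\,\ol C)
    \quad\text{with}\quad h_i=\m(f_i)+e_ic_i>0 .
  \]
  As $(\ol T\,\ol F\,\ol C)>0$, the choice
  $\lambda_i=\sqrt{\delta_i/h_i}$ gives
  $\Phi\le(\sum_i\sqrt{\delta_ih_i})^2$. This proves the second
  statement.
\end{proof}

The proof of Theorem \ref{thm:3} is a truncation argument, in the
spirit of the comparison principle of Bedford and Taylor \cite{BT82}.

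\begin{proof}[Proof of Theorem \ref{thm:3}]
  For $t\ge0$, let $\ol L_i(t)$ be obtained from $\ol L_i$ by dividing
  each Archimedean metric by $\max(\exp(t),\|f_i\|_v)$. It is
  semipositive because a maximum of plurisubharmonic functions is
  plurisubharmonic, and it is nef because heights do not decrease. Set
  \[
    \Phi(t)=(\ol D_0\,\ol L_1(t)\cdots\ol L_n(t))_X .
  \]
  The section $f_i$ is small for $\ol L_i(0)$, and the effective cycle
  $f_n\cdot(\cdots(f_1\cdot X))$ is at least $Z$. By \eqref{eq:small},
  $\h_{\ol D_0}(Z)\le\Phi(0)$.

  For Archimedean $v$, set $U_v=\max_i\log\|f_i\|_v$. Let
  $0\le t<t'$, and replace $\ol L_i(t)$ by $\ol L_i(t')$ for one index
  at a time. By \eqref{eq:ind}, the $i$-th step adds, with weight
  $n_v$, the integral of the nonnegative function
  \[
    \max(t',\log\|f_i\|_v)-\max(t,\log\|f_i\|_v)
  \]
  against the measure of the other $n$ factors. On the open set
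  $\{U_v<t\}$ this function equals $t'-t$. On the same set all the
  metrics are constant multiples of the original ones, so the measure
  is that of $\ol D_0,(\ol L_j)_{j\ne i}$. Therefore
  \[
    \Phi(t')-\Phi(t)\ge(t'-t)\sum_{v\mid\infty}n_v\,\mu_v\{U_v<t\}.
  \]
  Take $\tau>0$ larger than all the $U_v$'s. Summing over finer and
  finer partitions of $[0,\tau]$,
  \[
    \Phi(0)\le\Phi(\tau)-\sum_{v\mid\infty}n_v\int_0^\tau\mu_v\{U_v<t\}\dd t .
  \]
  Now $\ol L_i(\tau)=\ol L_i+\tau\ol F$, so
  $\Phi(\tau)=(\ol D_0\,\ol L_1\cdots\ol L_n)+\tau\sum_i\delta_i$. Since
  $\mu_v$ has mass $\sum_i\delta_i$, we get
  \[
    \Phi(0)\le(\ol D_0\,\ol L_1\cdots\ol L_n)
    +\sum_{v\mid\infty}n_v\int_0^\tau\mu_v\{U_v\ge t\}\dd t .
  \]
  The last integral is $\int\max(0,U_v)\dd\mu_v$, and (T2) finishes the
  proof.
\end{proof}

\section{Comparisons, examples and applications}\label{sec:examples}

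We begin with two consequences. The first says that $R$ is both the
generic and, up to the stated losses, the largest height among the
torsion twists of a system.

\begin{corollary}\label{cor:sup}
  If $f_1,\dots,f_n$ are squarefree, then
  \[
    R\le\sup_\omega\h_{\ol D_0}\big(Z(\omega_1^*f_1,\dots,\omega_n^*f_n)_\red\big)
    \le n^2\Big(R+\sum_{i=1}^nc_i\,\delta_i\Big),
  \]
  the supremum being over the torsion points $\omega$ of $\TT^n$.
\end{corollary}

\begin{proof}
  Torsion twists preserve Newton polytopes and Ronkin functions, so the
  upper bound is Theorem \ref{thm:1}. By Kleiman's transversality
  theorem, general translates of reduced hypersurfaces of $\TT$ meet
  transversally. The lower bound then follows from \eqref{eq:DHS}.
\end{proof}

The second is a B\'ezout inequality for the Weil height $\h$ of
$\PP^n$. It follows from Theorem \ref{thm:2} and the monotonicity of
the mixed volume.

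\begin{corollary}\label{cor:bezout}
  Let $f_i\in\KK[x_1,\dots,x_n]$ have degree $d_i\ge1$,
  $i=1,\dots,n$. Then
  \[
    \h(Z_\red)\le n\sum_{i=1}^n\Big(\prod_{j\ne i}d_j\Big)
    \big(\m(f_i)+\log(16n^2d_i)\big).
  \]
\end{corollary}

We next compare our bounds with \eqref{eq:MS}.

\begin{remark}\label{rem:strict}
  Suppose that no $f_i$ is a monomial and that some $\delta_i$ is
  positive. Apply Theorem \ref{thm:3} to the nef metrics given by
  $(1-\eta)\psi_{i,v}+\eta\rho_{f_i,v}$, with $\eta>0$ small. For
  Archimedean $v$, the function $\rho_{f_i,v}-\psi_{i,v}$ is positive
  on $N_\RR$ and bounded by a constant $\kappa$. By \eqref{eq:ind} and
  (T3), the sum of mixed integrals is then a polynomial in $\eta$ with
  negative derivative at $0$.

  The integrand in Theorem \ref{thm:3} is at most $\kappa\eta$, and it
  vanishes unless some $f_i$ has norm at least $\exp(-\kappa\eta)$ for
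  the metric $\psi_{i,v}$. The set where this norm equals $1$ is null
  for every $\sigma_{u,v}$, and $\mu_v$ varies by $O(\eta)$ in total
  variation. So the integrals are $o(\eta)$, and the resulting bound is
  strictly smaller than \eqref{eq:MS}.
\end{remark}

In the examples, integrals are taken over products of unit circles with
the Haar probability measure. The Fourier expansion of $\log|1+z|$
shows that this function has mean zero and that, for odd coprime
$p,q\geq 1$,
\begin{equation}\label{eq:cov}
  \int\log|1+z^p|\,\log|1+z^q|=\frac{\pi^2}{12pq}.
\end{equation}
In particular its variance is $\pi^2/12$. We also use the constant
\[
  \beta=\int\log^+|1+z|=\m(1+x+y)=0.3230\ldots
\]

\begin{example}\label{ex:gain}
  Fix $n\ge2$. Let $P=\prod_p(1+x^p)$, the product being over the first
  $r$ odd primes. Its degree is $d=O(r^3)$. Consider the smooth
  irreducible hypersurfaces given by
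  \[
    f_i=P(x_i)-x_{i+1},\qquad i\in\ZZ/n\ZZ,
  \]
  and the Weil height. Each $\Delta_i$ lies in $d$ times the standard
  simplex and contains its edge on the $i$-th axis, so
  $\delta_i=d^{n-1}$. By \eqref{eq:cov}, $\int(\log|P|)^2=O(r)$, and so
  $\m(f_i)=\int\log^+|P|=O(\sqrt r)$. Theorem \ref{thm:2} with $e_i=1$,
  or Theorem \ref{thm:1} with (T4), gives
  \[
    \h(Z)=O(d^{n-1}\sqrt r).
  \]

  Now take any semipositive toric metrics with polytopes $\Delta_i$ for
  which the $f_i$'s are small, such as those in \eqref{eq:MS}. Their
  roof functions are nonnegative, because the coefficients at the
  vertices are $\pm1$. The Archimedean ones have maximum at least
  $\log|f_i(1,\dots,1)|=\log(2^r-1)$. By (T4), the corresponding sum of
  mixed integrals is at least $d^{n-1}\log(2^r-1)$. This exceeds our
  bound by a factor of order at least $\sqrt r\gg d^{1/6}$.
\end{example}

\begin{example}\label{ex:constant}
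  Let $n\ge2$. Use coordinates $x,y_1,\dots,y_{n-1}$ on $\TT$, set
  $y_n=(y_1\cdots y_{n-1})^{-1}$, and for $d\ge1$ take
  \[
    f_i=y_i-(1+x)^d,\qquad i=1,\dots,n.
  \]
  Let $\ol D_0$ be the canonical metrized divisor giving the Weil
  height of $x$. Then $\delta_i=1$ and $c_i\le\log(16n^2d)$. The zeros
  are simple and correspond to the nonzero roots of $(1+x)^{nd}=1$, so
  \[
    \h_{\ol D_0}(Z_\red)=\sum_{\zeta^{nd}=1}\log^+|\zeta-1|
    =(\beta+o(1))\,nd\qquad(d\to\infty).
  \]

  We compute $R$ by \eqref{eq:DHS}. For a generic torsion twist, the
  values of $x$ are the roots of $\prod_i(1+\xi_ix)^d-\xi_0$, where
  $(\xi_0,\dots,\xi_n)$ runs through a generic sequence of torsion
  points. These roots are algebraic integers, so the sum of their
  heights is the average over the Galois conjugates of the logarithmic
  Mahler measure of this polynomial. That measure is continuous in the
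  $\xi_i$'s. By equidistribution \cite{Bil97} and Jensen's formula in
  $\xi_0$,
  \[
    R=d\int\max(0,S)\quad\text{with}\quad S=\sum_{i=1}^n\log|1+z_i|.
  \]
  As $S$ has mean zero and variance $n\pi^2/12$, we get
  $R=\frac d2\int|S|\le\frac{\pi d}{4\sqrt3}\sqrt n$. Letting
  $d\to\infty$, any factor that can replace $n^2$ in \eqref{eq:main} is
  at least
  \[
    \frac{4\sqrt3\,\beta}{\pi}\sqrt n>0.712\sqrt n>\sqrt{n/2}.
  \]
  This remains so if $c_i$ is replaced by any quantity that is
  $o(w(\Delta_i))$.
\end{example}

\begin{example}\label{ex:mult}
  Let $n=2$, $a\ge1$ and $Q=1+x+\dots+x^{q-1}$ with $q\ge2$. Take
  \[
    f_1=(x-1)^a,\qquad f_2=y-Q(x)^a,
  \]
  and let $\ol D_0$ give the Weil height of $y$. Then $Z$ is the point
  $(1,q^a)$ with multiplicity $a$, so $\h_{\ol D_0}(Z)=a^2\log q$. We
  have $\delta_1=a(q-1)$, $\delta_2=a$ and $\m(f_1)=0$. Moreover
  $\m(f_2)\le2\beta a$, because
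  $\log^+|Q|\le\log^+|x^q-1|+\log^+(1/|x-1|)$. By (T4),
  $R\le2\beta a^2$.

  Taking $a=1$ and $q\to\infty$ shows that \eqref{eq:main} fails
  without an additive term, for any factor in place of $n^2$. For fixed
  $q$ and $a\to\infty$ we have $c_1\delta_1+c_2\delta_2=O(a\log a)$.
  Hence, choosing $q$ large, \eqref{eq:mainmult} fails without the
  $e_i$'s, again for any factor. The same computation shows that
  $e_ic_i$ cannot be replaced by a quantity that is $o(w(\Delta_i))$.
\end{example}

\end{document}
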